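# The exact relation between the height of a K3 surface and its rational double points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto proved that the height of a K3 surface determines the isomorphism class of each of its rational double points within its Dynkin type. We complete this necessary condition to a necessary and sufficient one, for arbitrary collections of rational double points, every finite height and every characteristic $p>0$. In particular, we find the exact set of finite heights compatible with each rational double point. The proof classifies the Picard lattices of K3 surfaces of finite height. Over an algebraically closed field other than $\overline{\mathbb F}_p$, a lattice $N$ is the Picard lattice of a K3 surface of height $h$ if and only if it is the Picard lattice of a complex projective K3 surface and $h\le 11-\operatorname{rk}N+i_p(N)$, where $i_p(N)$ is the Witt index of $N/pN$.

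## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. An *RDP K3 surface* is a proper surface with only rational double points (RDPs) whose minimal resolution is a K3 surface. Its *height* is the height of the formal Brauer group of that resolution.

### 1.1. Known results

By Artin [Ar4], the RDPs with Dynkin diagram $S$ fall into isomorphism classes $S^r$ with $0\le r\le r_{\max}$. The nonzero values of $r_{\max}$ are:

- for $p=2$: $\lfloor n/2\rfloor-1,\,1,\,3,\,4$ for $D_n,E_6,E_7,E_8$;
- for $p=3$: $1,1,2$ for $E_6,E_7,E_8$;
- for $p=5$: $1$ for $E_8$.

These are the *non-taut* cases. Put $r(p,S,\infty)=0$, and for finite $h$ put

$$
r(p,S,h)=\begin{cases}\max(0,\lfloor n/2\rfloor-2^{h-1})&\text{if }(p,S)=(2,D_n),\\ 0&\text{if }(p,S)=(2,E_8)\text{ and }h\ge4,\\ \max(0,r_{\max}+1-h)&\text{otherwise.}\end{cases}
$$

**Matsumoto's theorem** [Mat, Theorems 1.2 and 6.6]. *If an RDP K3 surface of height $h$ has a point of type $S^r$, then $r=r(p,S,h)$.*

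The classical constraint is the bound

$$\rho\le 22-2h \tag{1}$$

on the Picard number at finite height [Il, II.5.12]. Matsumoto also determined which individual RDPs occur on some K3 surface [Mat, §7]. When $r=0$, his theorem gives only a lower bound on the height. It also does not say which RDPs can occur together. The later papers [LMM, KTY, TY] compute further local invariants of non-taut RDPs.

Shimada [Sh] classified configurations of RDPs over $\mathbb C$, and on supersingular K3 surfaces for $p>19$. At finite height, the closest existence results I know are the following.

- Jang [Ja] classified K3 surfaces of Picard number $20$, and found the heights of K3 covers of Enriques surfaces, both for odd $p$.
- Ito [It] constructed K3 surfaces with prescribed even Picard number and height subject to (1), for $p\ge5$.
- Vlachos [Vl] realized the Picard lattices of K3 surfaces with finite automorphism group over every $k\neq\overline{\mathbb F}_p$, by deforming ordinary surfaces.

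### 1.2. New results

Lattices over $\mathbb Z$ are even and nondegenerate. Root lattices are negative definite, and a *root* is a vector of square $-2$. Let $\Lambda=U^3\oplus E_8^2$ be the K3 lattice.

For a lattice $N$, give $\overline N=N/pN$ the quadratic form $q(x)=x^2/2 \bmod p$. Let $\mathbb H$ be the hyperbolic plane $(\mathbb F_p^2,\ xy)$, and define

$$i_p(N)=\max\{i:\ \overline N\text{ has a subspace isometric to }\mathbb H^i\}.$$

**Theorem A.** *Let $h\ge1$ be an integer and let $S_1^{r_1},\dots,S_m^{r_m}$ be RDPs in characteristic $p$. Let $Q=S_1\oplus\dots\oplus S_m$ be the associated root lattice, of rank $n$. There is an RDP K3 surface over $k$ of height $h$ with exactly these singularities if and only if:*

1. *$r_j=r(p,S_j,h)$ for all $j$;*
2. *$n\le 21-2h$;*
3. *$Q$ has a finite-index overlattice $M$, with the same roots as $Q$, which embeds primitively in $\Lambda$ and satisfies*
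$$h\le 11-n+i_p(M).$$

The necessity of condition 1 is Matsumoto's theorem, which we use and do not reprove. Theorem A adds the inequality in condition 3 and shows that there is no further obstruction.

For a single singularity the answer is explicit.

**Corollary 1.** *For a connected Dynkin diagram $S$ of rank $n$, let $h_{\max}(p,S)=\lfloor(21-n)/2\rfloor$, lowered by one in the following eleven cases:*

$$p=2:\ A_3,\,A_{11},\,A_{19},\,D_4,\,D_5,\,D_{11},\,D_{12},\,D_{13},\,D_{19};\qquad p=3:\ A_5;\qquad p=7:\ A_{13}.$$

*Then $S^r$ occurs on an RDP K3 surface over $k$ of finite height $h$ if and only if $r=r(p,S,h)$ and $h\le h_{\max}(p,S)$.*

*For the non-taut points $S^0$ of rank at most $21$, the exact sets of heights are as follows.*

| $p$ | singularity | heights that occur |
|---|---|---|
| 2 | $D_4^0,\ D_5^0,\ E_6^0$ | $2,\dots,7,\ \infty$ |
| 2 | $D_6^0,\ D_7^0$ | $3,\dots,7,\ \infty$ |
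| 2 | $D_8^0,\ D_9^0$ | $3,\dots,6,\ \infty$ |
| 2 | $D_{10}^0$ | $4,\ 5,\ \infty$ |
| 2 | $D_{11}^0$ | $4,\ \infty$ |
| 2 | $D_{12}^0,\dots,D_{21}^0$ | $\infty$ |
| 2 | $E_7^0$ | $4,\dots,7,\ \infty$ |
| 2 | $E_8^0$ | $4,\ 5,\ 6,\ \infty$ |
| 3 | $E_6^0,\ E_7^0$ | $2,\dots,7,\ \infty$ |
| 3 | $E_8^0$ | $3,\dots,6,\ \infty$ |
| 5 | $E_8^0$ | $2,\dots,6,\ \infty$ |

For example, in characteristic $2$ a point $D_{12}^0$ or $D_{13}^0$ forces supersingularity, and so do three points $D_4^0$ (§7). None of these statements follows from Matsumoto's theorem and (1). His separate exclusion of $D_{19}^8$ [Mat, Proposition 7.2] is the case $h_{\max}(2,D_{19})=0$.

**Corollary 2.** *A Dynkin type $Q$ that occurs at a finite height $h$ occurs at every smaller height. If $p\nmid\det Q$, then $Q$ occurs at height $h$ if and only if it occurs on a complex RDP K3 surface and $\operatorname{rk}Q\le21-2h$.*

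**Corollary 3.** *In characteristic $2$, the maximal number of singular points on an RDP K3 surface of height $h=1,2,\dots,10$ is, respectively,*

$$12,\ 10,\ 9,\ 8,\ 6,\ 5,\ 4,\ 3,\ 2,\ 1.$$

For earlier work on the bound $12$, see [CS].

These results rest on the following classification.

**Theorem B.** *Let $N$ be a lattice of signature $(1,\rho-1)$ and let $h\ge1$ be an integer. The following are equivalent.*

*(a) $N$ embeds primitively in the Picard lattice of a K3 surface of height $h$ over $k$.*

*(b) $N$ embeds primitively in $\Lambda$, and $h\le 11-\rho+i_p(N)$.*

*If $k\neq\overline{\mathbb F}_p$, they are also equivalent to:*

*(c) $N$ is the Picard lattice of a K3 surface of height $h$ over $k$.*

For odd $p$, the implication (a)⇒(b) follows from known lifting results and Ogus's computation of the crystalline discriminant [Og]; compare [Ja, §3]. We give a proof that includes $p=2$. The main new statement is the converse, for all lattices, heights and primes, including primes dividing $\det N$.

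We claim nothing new at infinite height, where the Picard lattices are known [RS].

## 2. Quadratic forms

A quadratic space is *nondegenerate* if its bilinear form is nondegenerate. A vector $x$ is *singular* if $q(x)=0$. We use three standard facts.

**(Q1)** Witt's extension and cancellation theorems hold in nondegenerate quadratic spaces in every characteristic [EKM, §8].

**(Q2)** There are two even unimodular $\mathbb Z_p$-lattices of rank $2m>0$. The *split* one is $U^m\otimes\mathbb Z_p$. It is characterized by having determinant $(-1)^m$ modulo squares, and also by having reduction $\mathbb H^m$. The other has $i_p=m-1$. In particular $\overline\Lambda\cong\mathbb H^{11}$.

**(Q3)** A negative definite lattice of rank $n\le19$, whose discriminant group can be generated by fewer than $22-n$ elements, embeds primitively in $\Lambda$ [Ni, Corollary 1.12.3].

**Lemma 2.1.** *Let $V$ be a possibly degenerate quadratic space of dimension $n$ over $\mathbb F_p$. Let $i$ be maximal with $\mathbb H^i\subset V$. Let $Z$ be the subspace of singular vectors in the radical of the bilinear form, and put $z=\dim Z$.*

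*(a) $V$ is isometric to a subspace of $\mathbb H^m$ if and only if $n-i\le m$.*

*(b) $i\ge\lfloor(n-z-1)/2\rfloor$.*

*Proof.* Write $V=\mathbb H^i\perp V_0$. A singular vector of $V_0$ outside the radical would lie in a hyperbolic plane of $V_0$, contradicting maximality. Hence $V_0/Z$ is anisotropic. Anisotropic spaces over a finite field have dimension at most $2$, which gives (b).

Suppose $V\subset\mathbb H^m$. Then $V_0\subset\mathbb H^{m-i}$ by (Q1). So $V_0/Z$ is an anisotropic subspace of $Z^\perp/Z\cong\mathbb H^{m-i-z}$. It meets a totally singular subspace of dimension $m-i-z$ trivially. Thus $n-2i-z\le m-i-z$, that is, $n-i\le m$.

Conversely, choose a bilinear form $\beta$ on $V_0$ with $\beta(x,x)=q(x)$. The map $x\mapsto(x,\beta(x,\cdot))$ embeds $V_0$ in $V_0\oplus V_0^*\cong\mathbb H^{n-2i}$. Hence $V$ embeds in $\mathbb H^{n-i}$. ∎

We also recall the structure of supersingular Picard lattices [Ar2, RS]. Let $P$ be the Picard lattice of a K3 surface with $\rho=22$. It has signature $(1,21)$, and $P^*/P\cong(\mathbb Z/p)^{2\sigma}$ with Artin invariant $1\le\sigma\le10$. If $p=2$, then also $x^2\in\mathbb Z$ for all $x\in P^*$. These properties determine $P$ up to isometry. The value $\sigma=1$ occurs over every $k$.

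**Lemma 2.2.** *For such a lattice, $i_p(P)=10-\sigma$.*

*Proof.* We have $P\otimes\mathbb Z_p=P_1\perp P_2(p)$, where $P_1$ and $P_2$ are even unimodular of ranks $22-2\sigma$ and $2\sigma$. If $P_2$ were split, $P$ would have an even unimodular overlattice of signature $(1,21)$, which is impossible. So $P_2$ is not split. Since $\det P=-p^{2\sigma}$, (Q2) shows that $P_1$ is not split either. Finally, $\overline P$ is the orthogonal sum of $\overline{P_1}$ and a zero form. ∎

## 3. The obstruction

**Proposition 3.1.** *Let $X$ be a K3 surface of finite height $h$ over $k$. Every primitive sublattice $N\subset\operatorname{Pic}X$ embeds primitively in $\Lambda$ and satisfies $\operatorname{rk}N-i_p(N)\le11-h$.*

*Proof.* Put $W=W(k)$ and $K=W[1/p]$. By [LM, Corollary 4.2], $X$ has a projective lift $\mathcal X/W$ to which all line bundles extend. Specialization is injective, so $\operatorname{Pic}\mathcal X_{\overline K}\cong\operatorname{Pic}X$. The Lefschetz principle gives the first assertion.

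Let $H=H^2_{\rm cris}(X/W)$, with its perfect pairing and its Frobenius $F$. The Newton–Hodge decomposition ([Ka, Theorem 1.6.1], [Il, II.7.2]) gives

$$H=H_-\oplus H_1\oplus H_+.$$

The summands have slopes $1-1/h,\ 1,\ 1+1/h$ and ranks $h,\ 22-2h,\ h$. Moreover $H_1=T\otimes_{\mathbb Z_p}W$, where $T=H^{F=p}$.

By slopes, $H_-$ and $H_+$ are isotropic and orthogonal to $H_1$. So $T$ is a unimodular $\mathbb Z_p$-lattice, and it contains $\operatorname{Pic}X$. The map $\operatorname{Pic}X/p\to T/pT$ is injective, because $\operatorname{Pic}X/p\to H^2_{\rm dR}(X)$ is injective [De, Proposition 1.4].

By Lemma 2.1(a), it now suffices to prove that $T$ is even and split.

*Evenness.* Only $p=2$ needs an argument. Let $C$ be the completion of $\overline K$, and let $\mathcal M^j$ be the $j$-th $A_{\inf}$-cohomology group of $\mathcal X_{\mathcal O_C}$. The crystalline cohomology of $X$ is torsion-free. Hence, by [BMS, Theorems 14.1, 14.3, 14.5], the $\mathcal M^j$ are finite free over $A_{\inf}=W(\mathcal O_C^\flat)$, and there are isomorphisms compatible with cup products

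$$\mathcal M^j\otimes W\cong H^j_{\rm cris}(X/W),\qquad \mathcal M^j\otimes W(C^\flat)\cong H^j_{\text{ét}}(\mathcal X_C,\mathbb Z_2)\otimes W(C^\flat).$$

Since $\Lambda$ is even, for each $x\in\mathcal M^2$ the class $x\cup x$ is divisible by $2$ in $\mathcal M^4\otimes W(C^\flat)$. The map $A_{\inf}/2=\mathcal O_C^\flat\to C^\flat$ is injective and $\mathcal M^4$ is free, so $x\cup x\in2\mathcal M^4$. Specializing along the surjection $A_{\inf}\to W$ shows that $H$, and hence $T$, is even.

*Determinant.* Let $V=H^2_{\text{ét}}(\mathcal X_{\overline K},\mathbb Q_p(1))$. The crystalline comparison theorem identifies $D_{\rm cris}(V)$ with $(H[1/p],F/p)$, compatibly with the pairings.

The character $\det V$ is crystalline of order at most $2$. It is therefore unramified, and so trivial because $k$ is algebraically closed. Thus the quadratic $\mathbb Q_p$-line $\det V$, which has discriminant $\det\Lambda=-1$, is isometric to the line in $\det H[1/p]$ fixed by $\det(F/p)$.

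Take a basis of $H_-$, the dual basis of $H_+$, and a basis of $T$. Their wedge product is fixed by $\det(F/p)$, since the matrices of $F/p$ on the first two bases are inverse transposes. Its square is $(-1)^h\det T$. Hence $\det T=(-1)^{11-h}$ modulo squares, and $T$ is split by (Q2). ∎

## 4. Deformations

We express the obstruction to extending a line bundle as a point of the formal Brauer group, following an idea of Artin [Ar2].

Let $X_0$ be a K3 surface over $k$ and put $P=\operatorname{Pic}X_0$. Its universal equicharacteristic deformation ring is $R=k[[t_1,\dots,t_{20}]]$ [De], with maximal ideal $\mathfrak m$. For an $\mathfrak m$-primary ideal $I$, let $X_I$ be the deformation over $R/I$.

The formal Brauer group of $X_I$ is the functor

$$\mathfrak n\longmapsto H^2(X_I,\,1+\mathcal O_{X_I}\otimes_{R/I}\mathfrak n)$$

on nilpotent $R/I$-algebras. It is a smooth one-dimensional formal group, compatible with base change [AM]. Passing to the limit and choosing a coordinate gives a formal group law $G$ over $R$. Let $v_j\in R$ be the coefficient of $x^{p^j}$ in $[p]_G(x)$.

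Since $H^1(\mathcal O_{X_0})=0$, the sequence

$$1\to1+\mathfrak m\mathcal O_{X_I}\to\mathcal O_{X_I}^\times\to\mathcal O_{X_0}^\times\to1$$

gives an exact sequence $0\to\operatorname{Pic}X_I\to P\to G(\mathfrak m/I)$. In the limit we obtain a homomorphism

$$\delta:P\longrightarrow(\mathfrak m,+_G)$$

such that $\lambda$ extends to $X_I$ exactly when $\delta(\lambda)\in I$.

Because $\delta$ is a homomorphism, the ideal generated by the image of a subgroup of $P$ is generated by the images of any generators of that subgroup. For a prime $\mathfrak p\subset R$, put

$$P(\mathfrak p)=\delta^{-1}(\mathfrak p),\qquad d(\mathfrak p)=\dim R/\mathfrak p.$$

Krull's theorem and the catenarity of $R$ give

$$d(\mathfrak q)\ge d(\mathfrak p)-c\quad\text{if $\mathfrak q$ is a minimal prime over }\mathfrak p+(f_1,\dots,f_c). \tag{2}$$

**Lemma 4.1.** *If the bilinear form on $P/pP$ has rank $20$, then $\delta(P)$ generates $\mathfrak m$.*

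*Proof.* Cup products of Hodge Chern classes compute intersection numbers modulo $p$. So $c_1(P)$ spans the $20$-dimensional space $H^1(\Omega^1_{X_0})$.

A tangent vector to $\operatorname{Spec}R/(\delta(P))$ at the closed point is a class in $H^1(T_{X_0})$ whose cup product with every $c_1(\lambda)$ vanishes in $H^2(\mathcal O_{X_0})$. By Serre duality this class is zero. ∎

**Lemma 4.2.** *Suppose $P(\mathfrak p)$ contains a nef class $L$, primitive in $P$, with $L^2>0$. Then over the algebraic closure of $\operatorname{Frac}(R/\mathfrak p)$ there is a K3 surface $X_{\mathfrak p}$ with Picard lattice $P(\mathfrak p)$, whose formal Brauer group is the base change of $G$. In particular,*

$$\operatorname{ht}X_{\mathfrak p}=\inf\{j\geq 1:v_j\notin\mathfrak p\}.$$

*Proof.* We may assume $\mathfrak p\ne\mathfrak m$. Put $A=R/\mathfrak p$.

The stack of K3 surfaces with a primitive nef and big class of given degree is algebraic [Mau, Proposition 2.1]. So the formal family over $A$ comes from a smooth proper algebraic space $\mathcal X\to\operatorname{Spec}A$ with K3 fibres. Let $X_{\mathfrak p}$ be its geometric generic fibre.

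The construction of the formal Brauer group applies to $\mathcal X/A$, using étale cohomology. The result agrees with $G\otimes A$ modulo every power of $\mathfrak m$, so it is $G\otimes A$.

By Grothendieck's existence theorem, $\operatorname{Pic}\mathcal X=P(\mathfrak p)$. This group contains $L$, so its intersection form is nondegenerate by the Hodge index theorem. It therefore injects into $\operatorname{Pic}X_{\mathfrak p}$.

For surjectivity, take a line bundle on $X_{\mathfrak p}$. It is defined over a finite extension $K'$ of $\operatorname{Frac}A$. Choose a discrete valuation ring $B$ with fraction field $K'$ dominating $A$. The bundle extends to the regular space $\mathcal X_B$. This gives a morphism $\operatorname{Spec}B\to\operatorname{Pic}_{\mathcal X/A}$ sending the closed point to some $\lambda\in P$.

The Picard space is unramified over $A$, because $H^1(\mathcal O)=0$ on the fibres. Since $A$ is strictly henselian, the henselian local ring of the Picard space at $\lambda$ is a quotient $A/J$. The injection $A\to B^{\rm sh}$ factors through $A/J$, so $J=0$. Thus the given bundle is induced by a section of $\operatorname{Pic}_{\mathcal X/A}$ over $A$. Since $\operatorname{Br}A=0$, this section comes from $\operatorname{Pic}\mathcal X$. ∎

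## 5. Proof of Theorem B

Proposition 3.1 gives (a)⇒(b), and (c)⇒(a) is trivial. For the converse, we first enlarge $N$ to a lattice of the largest rank allowed by (1). We place this lattice on a special K3 surface, and then deform that surface.

### 5.1. Enlarging the lattice

Call a primitive sublattice $N'\subset\Lambda$ *$h$-maximal* if it has signature $(1,21-2h)$ and $\overline{N'}\cong\mathbb H^{11-h}$.

**Lemma 5.1.** *Let $N\subset\Lambda$ be a primitive sublattice of signature $(s_+,s_-)$. Suppose that*

$$s_+\le1,\qquad s_-\le21-2h,\qquad \operatorname{rk}N-i_p(N)\le11-h.$$

*Then $N$ is contained in an $h$-maximal lattice.*

*Proof.* By Lemma 2.1(a), $\overline N$ embeds in $\mathbb H^{11-h}$. By Witt's extension theorem, the orthogonal complement of $\overline N$ in $\overline\Lambda=\mathbb H^{11}$ contains a copy of $\mathbb H^h$. This complement is the reduction of $N^\perp$, because $\Lambda\to N^*$ is surjective.

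Choose $a_1,\dots,a_{2h}\in N^\perp$ lifting a basis of this $\mathbb H^h$. Since $N^\perp$ has signature $(3-s_+,19-s_-)$, we can also choose $b_1,\dots,b_{2h}\in N^\perp$ spanning a lattice of signature $(2,2h-2)$.

For a large integer $m$, the vectors $a_j+pmb_j$ span a lattice of signature $(2,2h-2)$ with reduction $\mathbb H^h$. They are independent modulo $p$, so the primitive closure $T'$ of their span has the same reduction. Then $N'=T'^\perp$ is $h$-maximal by (Q1), and it contains $N$. ∎

### 5.2. The starting surface

**Proposition 5.2.** *Let $N'$ be $h$-maximal.*

*(a) If $h\ge2$, then $N'$ embeds primitively in the Picard lattice of a supersingular K3 surface over $k$ with $\sigma=1$.*

*(b) If $h=1$, then $N'$ is the Picard lattice of a K3 surface of height $1$ over $k$.*

*Proof of (a).* Let $P$ be the supersingular lattice with $\sigma=1$. We first find local embeddings.

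- For a prime $\ell\ne p$, (Q2) gives $P\otimes\mathbb Z_\ell\cong\Lambda\otimes\mathbb Z_\ell$, which contains $N'\otimes\mathbb Z_\ell$ primitively.
- At $p$, we have $N'\otimes\mathbb Z_p\cong U^{11-h}\otimes\mathbb Z_p$. This is a summand of $P\otimes\mathbb Z_p$, by Lemma 2.2 and (Q2), since $11-h\le9$.
- Over $\mathbb R$, an embedding exists by the signatures.

By the Hasse–Minkowski theorem we may regard $N'\otimes\mathbb Q$ as a subspace of $P\otimes\mathbb Q$. By Witt's theorem there are isometries $g_\ell$ of $P\otimes\mathbb Q_\ell$, for all primes $\ell$, such that $N'\otimes\mathbb Z_\ell$ is primitive in $g_\ell(P\otimes\mathbb Z_\ell)$. We can take $g_\ell=1$ for almost all $\ell$.

The lattice with these completions contains $N'$ primitively and lies in the genus of $P$. It is isometric to $P$ by the uniqueness recalled in §2.

*Proof of (b).* For odd $p$ this is in [Ja, §3]. We give a proof for all $p$.

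The lattice $T'=N'^\perp$ is positive definite of rank $2$, with reduction $\mathbb H$. So $p$ splits in $E=\mathbb Q(\sqrt{-\det T'})$.

By Shioda and Inose [SI, In], there is a complex K3 surface with transcendental lattice $T'$ and Weierstrass equation

$$y^2=x^3-3\alpha t^4x+t^5(t^2-2\beta t+1), \tag{3}$$

where

$$\alpha^3=\frac{j_1j_2}{1728^2},\qquad \beta^2=\frac{(1728-j_1)(1728-j_2)}{1728^2}.$$

Here $j_1,j_2$ are the $j$-invariants of two elliptic curves with complex multiplication by orders in $E$. The choice of the roots $\alpha,\beta$ does not affect the isomorphism class. The Picard lattice of this surface is $N'$, because the primitive embedding of $T'$ in $\Lambda$ is unique up to isometry [Ni, Theorem 1.14.4].

Fix a place of $\overline{\mathbb Q}$ above $p$. We give an integral equation whose reduction is a minimal Weierstrass equation at every point of $\mathbb P^1$.

If $p\ge5$, equation (3) works. Its coefficients are integral and its reduced discriminant is nonzero. Its last term, as a section of $\mathcal O(12)$, has no zero of order at least $6$ after reduction.

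Let $p\in\{2,3\}$. The two elliptic curves have ordinary reduction, since $p$ splits in $E$. In these characteristics $j=0$ is supersingular, so $j_1$ and $j_2$ are units. Put $u=1/(j_1j_2)$. By Hensel's lemma there is an integral $a$ with

$$a+432a^2=(1728-j_1-j_2)u.$$

Consider the equation

$$y^2+txy=x^3+t^5(ut^2+at+1). \tag{4}$$

It has $c_4=t^4$ and $c_6=-t^6-864t^5(ut^2+at+1)$. Over $\overline{\mathbb Q}$ it is therefore isomorphic to

$$y^2=x^3-3t^4x+t^5\bigl(1728ut^2+2(1+864a)t+1728\bigr).$$

Rescaling $x,y,t$ gives an equation of the form (3) with

$$\alpha^3=\frac1{1728^2u},\qquad \beta^2=\frac{(1+864a)^2}{1728^2u}.$$

These are the required values, because $(1+864a)^2=(1728-j_1)(1728-j_2)u$. The reduction of (4) has discriminant $-t^{11}(\bar ut^2+\bar at+1)$ with $\bar u\neq0$. As a section of $\mathcal O(24)$, this has no zero of order at least $12$. So the reduced equation is minimal.

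In both cases the reduction is an RDP K3 surface. By Artin's simultaneous resolution [Ar3], after a finite base extension we obtain a smooth proper algebraic-space model. Its special fibre $X_0$ is an elliptic K3 surface.

The specialization $N'\to\operatorname{Pic}X_0$ is primitive. At primes $\ell\neq p$ this follows from smooth proper base change in $\ell$-adic cohomology. At $p$ it holds because $N'\otimes\mathbb Z_p$ is unimodular.

An elliptic K3 surface of infinite height has $\rho=22$ [Ar2, Theorem 1.7]. For $X_0$ this is excluded by Lemma 2.2, since $i_p(N')=10$. So $X_0$ has finite height. Now (1) forces height $1$ and $\operatorname{Pic}X_0=N'$. Finally, extend scalars to $k$. ∎

### 5.3. The deformation

**Proposition 5.3.** *If $N$ satisfies (b) of Theorem B, then $N$ is the Picard lattice of a K3 surface of height $h$ over some algebraically closed extension of $k$.*

Step 1 below is a dimension count of the kind used in [Ar2] and, for the Enriques lattice, in [Ja, §2]. For $h=1$, the saturation statement in Step 2 has a counterpart in [Vl].

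*Proof.* Since $2i_p(N)\le\rho$, condition (b) gives $\rho\le22-2h$. So Lemma 5.1 provides an $h$-maximal lattice $N'\supset N$.

Take $X_0$ from Proposition 5.2. We have primitive inclusions

$$N\subset N'\subset P=\operatorname{Pic}X_0,$$

and we use the notation of §4. In both cases of Proposition 5.2, the bilinear form on $P/pP$ has rank $20$. Hence $\delta(P)$ generates $\mathfrak m$ by Lemma 4.1.

Choose a primitive $L\in N$ with $L^2>0$. After composing the embedding in $P$ with a sign and with reflections in roots, we may assume that $L$ is nef [Hu, Chapter 8, §2]. Lemma 4.2 then applies to every prime containing $\delta(N)$.

**Step 1.** *Let $\mathfrak p'$ be a minimal prime over*

$$I'=(v_1,\dots,v_{h-1},\ \delta(N'))\subset\mathfrak m.$$

*Then $v_h\notin\mathfrak p'$, $d(\mathfrak p')=h-1$ and $P(\mathfrak p')=N'$.*

If $h=1$, then $I'=\mathfrak m$ and the claim is clear. Let $h\ge2$. The ideal $I'$ has $(h-1)+(22-2h)=21-h$ generators, so

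$$d(\mathfrak p')\ge h-1.$$

Since $X_0$ is supersingular, $v_h\in\mathfrak m$. Let $\mathfrak q$ be a minimal prime over $\mathfrak p'+(v_h)$. The surface $X_{\mathfrak q}$ has height greater than $h$ and Picard number at least $22-2h$. By (1), its height is infinite.

Thus $[p]_G\equiv0\pmod{\mathfrak q}$, and so $pP\subset P(\mathfrak q)$. Hence $X_{\mathfrak q}$ has Picard number $22$. Let $\sigma$ be its Artin invariant. Since $N'$ is primitive in $P(\mathfrak q)$, Lemma 2.2 gives $11-h\le10-\sigma$, that is, $\sigma\le h-1$.

Comparing determinants shows that $P/P(\mathfrak q)$ has order $p^{\sigma-1}$, so it is generated by $\sigma-1$ elements. Since $\delta(P)$ generates $\mathfrak m$, the maximal ideal of $R/\mathfrak q$ is also generated by $\sigma-1$ elements. Therefore

$$d(\mathfrak q)\le\sigma-1\le h-2.$$

It follows that $\mathfrak q\ne\mathfrak p'$, so $v_h\notin\mathfrak p'$. By (2), we also get $d(\mathfrak p')\le d(\mathfrak q)+1\le h-1$.

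The surface $X_{\mathfrak p'}$ now has height exactly $h$. By (1), $P(\mathfrak p')$ has the same rank as $N'$. Since $N'$ is primitive in $P$, the two are equal.

**Step 2.** *Let $\mathfrak p\subset\mathfrak p'$ be a minimal prime over $(v_1,\dots,v_{h-1},\delta(N))$. Then $X_{\mathfrak p}$ has height $h$, and $P(\mathfrak p)$ is primitive in $N'$.*

The height is $h$ because $v_h\notin\mathfrak p$. Also $N\subset P(\mathfrak p)\subset P(\mathfrak p')=N'$.

Suppose $\lambda\in N'$ and $\ell\lambda\in P(\mathfrak p)$ for a prime number $\ell$. Let $z$ be the image of $\delta(\lambda)$ in the domain $R/\mathfrak p$. Then $z\in\mathfrak p'/\mathfrak p$, and for some $w\in R/\mathfrak p$ we have

$$0=[\ell]_G(z)=\begin{cases}z\,(\ell+zw)&\text{if }\ell\ne p,\\ z^{p^h}(v_h+zw)&\text{if }\ell=p.\end{cases}$$

In both cases the factor in parentheses is nonzero modulo $\mathfrak p'$. So $z=0$ and $\lambda\in P(\mathfrak p)$.

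**Step 3.** *We have $P(\mathfrak p)=N$.*

Let $\rho'$ be the rank of $P(\mathfrak p)$. The prime $\mathfrak p$ is minimal over an ideal with $h-1+\rho$ generators, so $d(\mathfrak p)\ge21-h-\rho$.

By Step 2, $N'/P(\mathfrak p)$ is free of rank $22-2h-\rho'$. Hence $\mathfrak p+(\delta(N'))$ is generated modulo $\mathfrak p$ by that many elements. This ideal lies between $I'$ and $\mathfrak p'$, so $\mathfrak p'$ is minimal over it. By (2),

$$h-1=d(\mathfrak p')\ge(21-h-\rho)-(22-2h-\rho')=h-1+\rho'-\rho.$$

Thus $\rho'=\rho$. Since $N$ is primitive in $P$, we get $P(\mathfrak p)=N$. The surface $X_{\mathfrak p}$ has the required properties. ∎

### 5.4. Descent to $k$

Assume (b). Spread out the surface of Proposition 5.3, together with a basis of its Picard group, to a smooth projective family of K3 surfaces $\mathcal X\to B$ over a smooth integral $k$-variety. The geometric generic fibre has height $h$ and Picard lattice $N$.

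On that fibre, the de Rham Chern classes of the basis are linearly independent. Indeed, in the proof of Proposition 3.1, $\operatorname{Pic}X\otimes\mathbb Z_p$ is a direct summand of $T$, and $T\otimes W$ is a direct summand of $H$. Shrink $B$ so that every fibre has height $h$ and these classes are independent on every fibre.

For each $b\in B(k)$, the map $N/\ell N\to\operatorname{Pic}(\mathcal X_b)/\ell$ is injective for every prime $\ell$. For $\ell=p$, use the de Rham Chern classes. For $\ell\ne p$, use the Kummer sequence and smooth proper base change. Thus $N$ is primitive in $\operatorname{Pic}\mathcal X_b$, which proves (a).

If $k\ne\overline{\mathbb F}_p$, some $b\in B(k)$ has the same Picard number as the geometric generic fibre, by the theorem of Ambrosi and Christensen [Am, Ch]. For this $b$ we have $\operatorname{Pic}\mathcal X_b=N$, which proves (c). ∎

## 6. Proof of Theorem A

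We use the standard dictionary between configurations and lattices; compare [Sh].

**Lemma 6.1.** *Let $X$ be a K3 surface over $k$ and let $Q$ be a root lattice. Then $X$ is the minimal resolution of an RDP K3 surface of Dynkin type $Q$ if and only if some finite-index overlattice $M$ of $Q$, with the same roots, embeds primitively in $\operatorname{Pic}X$.*

*Proof.* Given such a resolution $X\to Y$, let $M$ be the primitive closure of the span $Q$ of the exceptional curves. The surface $Y$ is projective [Ar1], and $M$ is orthogonal to the pullback of an ample class. By Riemann–Roch, a root of $M$ is effective up to sign. It is therefore supported on exceptional curves, and so lies in $Q$.

Conversely, let $M\subset\operatorname{Pic}X$ be primitive. No root outside $M$ is orthogonal to all of $M^\perp$. Root hyperplanes are locally finite in the positive cone. So there is $L\in M^\perp$ with $L^2>0$ that is orthogonal to no root outside $M$.

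After applying a sign and reflections to both $M$ and $L$, we may assume that $L$ is nef. The irreducible curves orthogonal to $L$ are then $(-2)$-curves forming a system of simple roots of $Q$. Contracting them [Ar1] gives the required surface. ∎

*Necessity in Theorem A.* Condition 1 is Matsumoto's theorem. Condition 2 follows from $n<\rho$ and (1). Condition 3 follows from Lemma 6.1 and Proposition 3.1.

*Sufficiency.* By conditions 2 and 3 and Lemma 5.1, $M$ is a primitive sublattice of an $h$-maximal lattice $N'$. This $N'$ satisfies (b) of Theorem B. So it embeds primitively in the Picard lattice of a K3 surface of height $h$ over $k$.

Lemma 6.1 gives an RDP K3 surface of height $h$ and Dynkin type exactly $Q$. By Matsumoto's theorem and condition 1, its singularities are $S_1^{r_1},\dots,S_m^{r_m}$. ∎

## 7. Proofs of the corollaries

We will use the identity

$$11-n+\lfloor(n-1)/2\rfloor=\lfloor(21-n)/2\rfloor.$$

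Call a lattice $M$ of rank $n$ *good* if $i_p(M)\ge\lfloor(n-1)/2\rfloor$. For good $M$, the inequality in condition 3 of Theorem A follows from condition 2.

### Proof of Corollary 1

By resolving the other singular points, we may assume that $S^r$ is the only singularity. By condition 2 we may assume $n\le19$. Then $S$ embeds primitively in $\Lambda$ by (Q3).

Let $Z\subset\overline S$ be as in Lemma 2.1. The radical of $\overline S$ has dimension at most $1$, except for $D_n$ with $n$ even and $p=2$, where it has dimension $2$. By Lemma 2.1(b), $S$ is good if $Z=0$, or if $\dim Z=1$ and $n$ is even.

In the remaining cases, $\overline S/Z$ has dimension $2\lfloor(n-1)/2\rfloor$. Then $S$ is good if $\overline S/Z$ is a sum of hyperbolic planes, and otherwise $i_p(S)=\lfloor(n-1)/2\rfloor-1$. We decide between these alternatives using (Q2).

*Type $E$.* The lattices $E_6$ and $E_8$ are good by the above. For $E_7$ only $p=2$ matters. The radical is then spanned by a vector of square $-6$, so $Z=0$.

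*Type $A_n$.* Only odd $n$ with $p\mid n+1$ matter. The radical is spanned by a vector of square $-n(n+1)$. So $Z\ne0$ exactly when $p$ is odd or $n\equiv3\pmod4$. In that case $\overline S/Z\cong\overline{A_{n-1}}$, which is split exactly when $(-1)^{(n-1)/2}n$ is a square in $\mathbb Z_p$.

- For $p=2$ this fails exactly when $n\equiv3\pmod8$. This gives $A_3,A_{11},A_{19}$.
- For odd $p$ we have $n\equiv-1\pmod p$, so it fails exactly when $n\equiv1\pmod4$ and $p\equiv3\pmod4$. This gives $(p,S)=(3,A_5),(7,A_{13}),(3,A_{17})$.

*Type $D_n$.* Only $p=2$ matters. In the usual coordinates, the radical is spanned by $2e_1$ and, for even $n$, by $e_1+\dots+e_n$. Their squares are $-4$ and $-n$.

- If $n\equiv2\pmod4$, then $\dim Z=1$ and $S$ is good.
- If $n$ is odd, then $\overline S/Z\cong\overline{A_{n-1}}$, which is split exactly when $n\equiv\pm1\pmod8$.
- If $4\mid n$, then $\overline S/Z\cong\overline{A_{n-2}}$, which is split exactly when $8\mid n$.

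So $D_n$ fails to be good exactly for $n=4,5,11,12,13,19$.

*Overlattices.* The lattice $A_{17}$ has an even overlattice of index $3$. Its two nontrivial cosets have minimal absolute square $6\cdot12/18=4$, so it has no new roots. Its determinant is $-2$. Hence it is good at $p=3$, and it embeds primitively in $\Lambda$ by (Q3).

The other eleven lattices have no proper even overlattice. For $A_5$ and $A_{13}$ the determinant is square-free. For the rest, a proper overlattice would have index $2$. But each class of order $2$ in their discriminant groups has odd square: $-(n+1)/4$ for $A_3,A_{11},A_{19}$, and $-1$ or $-3$ for the listed $D_n$.

Theorem A now gives the criterion and all finite entries of the table.

For the entries $\infty$, Proposition 5.2(a) embeds $U\oplus E_8^2$ primitively in a supersingular Picard lattice. Lemma 6.1 then realizes $E_6,E_7,E_8$. In characteristic $2$, the supersingular surface of Dolgachev and Kondō contains a $D_{21}$ configuration [Mat, Example 8.1]. Contracting subdiagrams realizes every $D_n$ with $n\le21$. All these points have $r=0$ by Matsumoto's theorem. ∎

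### Proof of Corollary 2

Conditions 2 and 3 of Theorem A remain true when $h$ decreases, which gives the first assertion.

If $p\nmid\det Q$, every overlattice $M$ is good by Lemma 2.1(b). Given condition 2, condition 3 then only asks for an overlattice with the same roots that embeds primitively in $\Lambda$. This is the criterion for $Q$ to occur over $\mathbb C$ [Sh]. ∎

### Proof of Corollary 3

On the minimal resolution, choose one exceptional curve above each singular point and contract only these curves. This reduces us to $Q=A_1^n$, with basis $e_1,\dots,e_n$.

An overlattice $M$ with the same roots is obtained by adjoining the vectors $\frac12\sum_{j\in w}e_j$, where $w$ runs through a binary code $\mathcal C$ whose nonzero weights are multiples of $4$ and at least $8$. Let $c=\dim\mathcal C$. Then $M^*/M\cong\mathcal C^\perp/\mathcal C$ has dimension $n-2c$, so the bilinear form on $\overline M$ has rank $2c$. Thus $i_2(M)\le c$, and Theorem A gives

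$$h\le11-n+c.$$

The Griesmer bound says that $n\ge\sum_{j=0}^{c-1}\lceil8/2^j\rceil$. For $c\ge3$ this gives $n\ge c+11$, which is impossible. The remaining possibilities are

$$c=0,\ n\le11-h;\qquad c=1,\ 8\le n\le12-h;\qquad c=2,\ (n,h)=(12,1).$$

These give the stated upper bounds. To attain them, take:

- $n=12$ and $\mathcal C=\langle\{1,\dots,8\},\{5,\dots,12\}\rangle$ for $h=1$;
- $n=12-h$ and $\mathcal C=\langle\{1,\dots,8\}\rangle$ for $2\le h\le4$;
- $n=11-h$ and $\mathcal C=0$ for $5\le h\le10$.

The half-sums attached to the listed generators span a totally singular subspace of $\overline M$ of dimension $c$. It pairs perfectly with $\langle e_1\rangle$ when $c=1$, and with $\langle e_1,e_{12}\rangle$ when $c=2$. So $i_2(M)=c$.

In each case $n-2c<22-n$, so (Q3) applies, and $n\le21-2h$. Theorem A gives the surfaces. ∎

### An example with several non-taut points

Let $p=2$ and $Q=D_4^3$. Every nonzero class of $Q^*/Q$ contains a vector of square $-1$, $-2$ or $-3$. So $M=Q$ is the only even overlattice with the same roots.

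The space $\overline Q/Z\cong\overline{A_2}^{\,3}$ is non-split of dimension $6$. Hence $i_2(Q)=2$, and a finite height must satisfy $h\le11-12+2=1$.

Thus three points $D_4^1$ occur together at height $1$, while three points $D_4^0$ force supersingularity. For the latter configuration, Matsumoto's theorem and (1) leave open the heights $2$, $3$ and $4$.
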